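# The Li–Chen central limit theorem from the one-dimensional Berry–Esseen inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Li–Chen two-sample covariance statistic is asymptotically normal, under the null hypothesis and under all the alternatives they allow. We cut the samples into blocks and discard the few pairs of observations that share a block. What remains is affine in each block, so the classical Berry–Esseen inequality makes the blocks Gaussian one at a time. For expressions involving more than one observation, only second moments are needed.

## 1. The theorem

Write $\langle A,B\rangle=\operatorname{tr}(A'B)$. Let $\|A\|$ be the Frobenius norm, $\|A\|_{\rm op}$ the operator norm, and $\|\xi\|_q$ the $L^q$ norm of a random variable.

The independent vectors $X_1,\dots,X_n\in\mathbb R^p$ form two samples of sizes $n_1$ and $n_2$. Sample $h$ is i.i.d. with mean $\mu_h$ and covariance $\Sigma_h\ne0$. The dimension and the two laws may depend on $n$. With constants $\rho,\Delta_1,\Delta_2,M$, assume the following as $n\to\infty$.

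* **(A1)** $n_1/n\to\rho\in(0,1)$.
* **(A2)** $\operatorname{tr}(\Sigma_h^4)=o\{\operatorname{tr}^2(\Sigma_h^2)\}$ for $h=1,2$.
* **(A3)** An observation in sample $h$ has the form $\mu_h+\Gamma_hZ$, where $\Gamma_h\Gamma_h'=\Sigma_h$. The coordinates of $Z$ satisfy $Ez_a=0$, $Ez_a^2=1$, $Ez_a^4=3+\Delta_h$ and $Ez_a^8\le M$. Their mixed moments of total degree at most 8 factor as if they were independent.

These are the conditions of Li and Chen [1], except that (A2) is only a part of their condition A2. We read their "finite 8th moment" as a uniform bound. Their theorem is false without some uniformity (Section 4.2).

For $g,h\in\{1,2\}$, let "av" denote the average over distinct indices $i,j,k,l$, with $i,k$ in sample $g$ and $j,l$ in sample $h$. Put
$$
U_{gh}=\operatorname{av}\big[(X_i'X_j)^2-X_i'X_jX_j'X_k-X_j'X_iX_i'X_l+X_i'X_jX_k'X_l\big].\tag{1}
$$
The Li–Chen statistic [1, (2.1)–(2.3)] is $T=U_{11}+U_{22}-2U_{12}$.

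Let $D=\Sigma_1-\Sigma_2$ and $\tau_{gh}=\langle\Sigma_g,\Sigma_h\rangle$. For symmetric $B$ put
$$
v_h(B)=2\|B\|^2+\Delta_h\sum_aB_{aa}^2 ,
$$
and define
$$
\sigma^2=\sum_{h}\frac4{n_h}\,v_h(\Gamma_h'D\Gamma_h)+\sum_{g,h}\frac{4\tau_{gh}^2}{n_gn_h}.\tag{2}
$$
This is the variance in [1, (2.5)], because $\|\Gamma_h'D\Gamma_h\|^2=\operatorname{tr}\{(\Sigma_h^2-\Sigma_1\Sigma_2)^2\}$.

**Theorem 1** (Li and Chen [1, Theorem 1]). *Under (A1)–(A3),*
$$
\frac{T-\|D\|^2}{\sigma}\xrightarrow{d}N(0,1).
$$

## 2. Earlier proofs and what is new

**The martingale route.** Li and Chen use the martingale central limit theorem. They split the conditional variance into eight random terms, each needing its own variance bound. One bound is stated and the other seven are left as similar. They also need fourth moments of the martingale increments and a variance expansion from [2].

**The replacement route.** The simplest alternative I know treats the matrices $X_iX_i'$ as observations and replaces them by Gaussian ones, one at a time, by Lindeberg's method. General comparison theorems of this kind appear in [3–5].

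* Zhang, Wang and Zhu [6] make this comparison for the degenerate part of the known-mean statistic. They assume a fourth-moment inequality for all linear images of the centered matrices $X_iX_i'$.
* P. Wang [7] obtains the limit law of the complete statistic under the null and under local alternatives whose linear term is negligible. The factor-model conditions there require independent coordinates and exclude $\Delta_h=-2$.

A proof of Theorem 1 by this route needs counterparts of the lemma and of Steps 1, 2 and 4 below. It also needs an invariance principle. That is proved by a Taylor expansion, higher-moment bounds for bilinear forms in a mixture of original and Gaussian observations, and a bound on the influence of each observation.

**What is new.** We replace the martingale analysis, or the invariance principle, by the short block argument in Step 3. Given the other blocks, each block enters through a sum of i.i.d. real variables $\langle A,X_iX_i'\rangle$. The Berry–Esseen bound is scale invariant, so *the random matrix $A$ never has to be estimated*. This removes the conditional variances, the influences and the higher moments of cross products. The cost is one second-moment bound for the discarded pairs.

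The argument does not distinguish between null, local and distant alternatives, and it includes $\Delta_h=-2$. For independent coordinates it also lowers the moment requirement from eight to four (Theorem 2). I do not aim at a sharp rate of convergence.

**Credit.** The decomposition in Step 2 is Hoeffding's, and successive replacement is Lindeberg's idea. Kim and Ramdas [8] apply the Berry–Esseen inequality conditionally after a single sample split, which gives a different statistic. Using many blocks lets us keep the original one. Discarding diagonal blocks is familiar from Itô's construction of multiple Wiener integrals. The lemma below is a version of a standard quadratic-form inequality [9, Lemma B.26], and we prove it.

**Results used without proof.** We use Slutsky's lemma, the continuity theorem for moment generating functions, and the following classical inequality [10, §XVI.5].

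> **Berry–Esseen.** Let $\xi_1,\dots,\xi_r$ be i.i.d. centered real variables with $\|\xi_1\|_3\le K\|\xi_1\|_2<\infty$. The distribution function of their sum differs everywhere by at most $3K^3r^{-1/2}$ from that of the centered normal law with the same variance.

If the variance is zero, the two laws coincide.

## 3. Proof of Theorem 1

Throughout, $n$ is large and $C$ denotes constants depending only on $\rho,\Delta_1,\Delta_2,M$.

**Lemma.** *Let $Z$ be as in (A3) for sample $h$, let $B$ be symmetric, and let $\xi=Z'BZ-\operatorname{tr}B$. Then $E\xi^2=v_h(B)$ and $\|\xi\|_4\le C\|\xi\|_2$.*

*Proof.* Only moments of degree at most 8 occur, so we may take the $z_a$ independent. Write $\xi=\xi_1+2\xi_2$, where
$$
\xi_1=\sum_aB_{aa}(z_a^2-1),\qquad \xi_2=\sum_bz_b\sum_{a<b}B_{ab}z_a .
$$
The variables $z_a^2-1$ and $z_az_b$ $(a<b)$ are orthogonal, so
$$
E\xi^2=(2+\Delta_h)\sum_aB_{aa}^2+4\sum_{a<b}B_{ab}^2=v_h(B).
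$$
If $E(y\mid x)=0$, $s=\|x\|_4$ and $t=\|y\|_4$, then Hölder's inequality gives
$$
E(x+y)^4\le s^4+6s^2t^2+4st^3+t^4\le(s^2+4t^2)^2 .
$$
By induction, $\|\sum y_b\|_4^2\le4\sum\|y_b\|_4^2$ whenever each $y_b$ has mean zero given the earlier ones. Apply this once to $\xi_1$ and twice to $\xi_2$:
$$
\|\xi_1\|_4^2\le4\sum_aB_{aa}^2\|z_a^2-1\|_4^2,\qquad
\|\xi_2\|_4^2\le16(3+\Delta_h)\sum_{a<b}B_{ab}^2.\tag{3}
$$
Finally, $\|z_a^2-1\|_4^2\le C(2+\Delta_h)$. For $\Delta_h>-2$ this follows from $Ez_a^8\le M$, and for $\Delta_h=-2$ we have $z_a^2=1$ almost surely. So both bounds in (3) are at most $CE\xi^2$. ∎

### Step 1. Normalization and second moments

Expanding the square shows that $U_{gh}=\frac14\operatorname{av}\{(X_i-X_k)'(X_j-X_l)\}^2$, so we may assume $\mu_1=\mu_2=0$. Rescaling all the data leaves $(T-\|D\|^2)/\sigma$ unchanged, so we may also assume $\max_h\|\Sigma_h\|=1$. Then
$$
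0\le\tau_{gh}\le1,\qquad \sigma\ge\frac2n,\qquad
\varepsilon:=\max_h\|\Sigma_h\|_{\rm op}\le\max_h(\operatorname{tr}\Sigma_h^4)^{1/4}\to0 .
$$

Let $Y_i=X_iX_i'-EX_iX_i'$. Take $i\ne j$ in samples $g$ and $h$ respectively. For symmetric $A$, the variable $\langle A,Y_i\rangle$ is the $\xi$ of the lemma with $B=\Gamma_g'A\Gamma_g$, and $\|B\|\le\varepsilon\|A\|$. Hence
$$
E\langle A,Y_i\rangle^2=v_g(\Gamma_g'A\Gamma_g)\le C\varepsilon^2\|A\|^2.\tag{4}
$$

Put $u=\Gamma_g'X_j$. Since $|u|^2=\tau_{gh}+\langle\Sigma_g,Y_j\rangle$, (4) gives
$$
E|u|^4=\tau_{gh}^2+O(\varepsilon^2).\tag{5}
$$
Each $u_a$ has the form $w'Z$, and $E(w'Z)^4=|w|^4+v_h(ww')\le C|w|^4$. Therefore
$$
\sum_aEu_a^4\le C\sum_a(Eu_a^2)^2\le C\|\Gamma_g'\Sigma_h\Gamma_g\|^2\le C\varepsilon^2 .
$$
Now condition on $X_j$ and use the identity in (4) with $A=X_jX_j'=Y_j+\Sigma_h$:
$$
E\langle Y_i,Y_j\rangle^2+E\langle Y_i,\Sigma_h\rangle^2=Ev_g(uu')=2E|u|^4+\Delta_g\sum_aEu_a^4 .
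$$
The second term on the left is $O(\varepsilon^2)$ by (4). So
$$
E\langle Y_i,Y_j\rangle^2=2\tau_{gh}^2+O(\varepsilon^2).\tag{6}
$$

### Step 2. The main terms

In the first term of (1), substitute $(X_i'X_j)^2=\langle\Sigma_g+Y_i,\Sigma_h+Y_j\rangle$. This gives
$$
T-\|D\|^2=L+Q+R,\qquad L=\sum_id_i\langle D,Y_i\rangle,\qquad Q=\sum_{i\ne j}c_{ij}\langle Y_i,Y_j\rangle .
$$
Here $d_i=2/n_1$ in sample 1 and $d_i=-2/n_2$ in sample 2. The coefficient $c_{ij}$ equals $1/\{n_h(n_h-1)\}$ within sample $h$ and $-1/(n_1n_2)$ across samples. The remainder $R$ collects the last three terms of (1).

Call a function of several observations *degenerate* if it has mean zero in each of them when the others are fixed. Two degenerate terms are orthogonal unless they involve the same set of observations. The terms of $L$ and $Q$ are degenerate, so (4) and (6) give
$$
E(L+Q)^2=\sum_h\frac4{n_h}v_h(\Gamma_h'D\Gamma_h)+2\sum_{i\ne j}c_{ij}^2E\langle Y_i,Y_j\rangle^2=\sigma^2+o(n^{-2}).\tag{7}
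$$

Writing $X_jX_j'=\Sigma_h+Y_j$ shows that $R$ is a fixed linear combination, over $g$ and $h$, of averages of three degenerate kernels. Their second moments are
$$
\begin{aligned}
E(X_i'\Sigma_hX_k)^2&=\|\Gamma_g'\Sigma_h\Gamma_g\|^2\le\varepsilon^2,\\
E(X_i'Y_jX_k)^2&\le E(X_i'X_jX_j'X_k)^2=E|u|^4\le C,\\
E(X_i'X_jX_k'X_l)^2&=\tau_{gh}^2\le1 .
\end{aligned}\tag{8}
$$
A kernel in $r$ observations is averaged over order $n^r$ index tuples, and each term is correlated with at most $r!$ terms. Thus
$$
ER^2\le C(\varepsilon^2n^{-2}+n^{-3}+n^{-4})=o(\sigma^2).
$$

### Step 3. Making the blocks Gaussian

Let $m=\lfloor n^{1/4}\rfloor$. Split each sample into $m$ blocks whose sizes differ by at most one, and write $i\sim j$ if $i$ and $j$ share a block. There are $O(n^2/m)$ such pairs. By orthogonality and (6), their contribution to $Q$ has second moment $O(n^{-2}/m)=o(\sigma^2)$.

Discard these pairs. For symmetric matrices $W_1,\dots,W_n$ define
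$$
F(W)=\frac1\sigma\Big(\sum_id_i\langle D,W_i\rangle+\sum_{i\not\sim j}c_{ij}\langle W_i,W_j\rangle\Big).
$$
By Step 2,
$$
\frac{T-\|D\|^2}{\sigma}-F(Y)\to0\ \text{ in }L^2,\qquad EF(Y)^2\to1.\tag{9}
$$

Let $G_1,\dots,G_n$ be centered Gaussian symmetric matrices, independent of each other and of the data, with $G_i$ having the same covariance as $Y_i$. Replace the $Y_i$ by the $G_i$, one block at a time.

When it is the turn of block $I$, condition on the current matrices outside $I$. No term of $F$ contains two indices from $I$, and the coefficients depend only on which samples the indices belong to. So the values of $F$ before and after the replacement are
$$
\alpha+\sum_{i\in I}\langle A,Y_i\rangle\qquad\text{and}\qquad\alpha+\sum_{i\in I}\langle A,G_i\rangle ,
$$
where the number $\alpha$ and the symmetric matrix $A$ are fixed by the conditioning.

The first sum has i.i.d. centered terms, and the second is normal with the same mean and variance. By the lemma, $\|\langle A,Y_i\rangle\|_3\le C\|\langle A,Y_i\rangle\|_2$. By Berry–Esseen, the two conditional distribution functions therefore differ by at most $C|I|^{-1/2}$, whatever $\alpha$ and $A$ are. Take expectations and add over the $2m$ blocks:
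$$
\sup_x\big|P\{F(Y)\le x\}-P\{F(G)\le x\}\big|\le Cm\sqrt{m/n}\le Cn^{-1/8}.\tag{10}
$$

### Step 4. The Gaussian case

The terms of $F$ are degenerate, and their second moments depend only on the covariances of the arguments. Hence $EF(G)=0$ and $EF(G)^2=EF(Y)^2\to1$.

Write $G_i=K_i^{1/2}\eta_i$, where $K_i$ is the covariance operator of $Y_i$ and $\eta=(\eta_1,\dots,\eta_n)$ is a standard Gaussian vector. By (4), $\|K_i\|_{\rm op}\le C\varepsilon^2$. Now $F(G)$ is a linear form plus a quadratic form in $\eta$, and the quadratic form is bounded in absolute value by
$$
\frac{C}{\sigma n^2}\Big(\sum_i\|G_i\|\Big)^2\le C\sum_i\|G_i\|^2\le C\varepsilon^2|\eta|^2 .
$$
Its eigenvalues therefore satisfy $|\lambda_s|\le C\varepsilon^2$. Diagonalizing it and using $EF(G)=0$, we get
$$
F(G)=\sum_s\{\beta_sw_s+\lambda_s(w_s^2-1)\},\qquad \sum_s(\beta_s^2+2\lambda_s^2)=EF(G)^2\to1,
$$
with independent standard normal $w_s$. For each fixed real $t$ and large $n$,
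$$
\begin{aligned}
\log Ee^{tF(G)}&=\sum_s\Big\{\frac{t^2\beta_s^2}{2(1-2t\lambda_s)}-t\lambda_s-\frac12\log(1-2t\lambda_s)\Big\}\\
&=\{1+O(|t|\varepsilon^2)\}\,\frac{t^2}2\sum_s(\beta_s^2+2\lambda_s^2)\longrightarrow\frac{t^2}2 .
\end{aligned}
$$
Thus $F(G)\xrightarrow{d}N(0,1)$. Together with (10) and (9), this proves Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1 Four moments suffice for independent coordinates

**Theorem 2.** *Suppose the coordinates in (A3) are independent. Then Theorem 1 remains true if the eighth-moment assumption is replaced by uniform integrability of the $z_a^4$ over $a$, $h$ and $n$. In particular, it holds when the coordinates in each sample are i.i.d. from a fixed standardized law with finite fourth moment.*

*Proof.* Moments above the fourth were used only for the Berry–Esseen bound in Step 3. Consider all the variables $\xi=\xi_1+2\xi_2$ of the lemma that have $E\xi^2=1$. We show that their squares are uniformly integrable.

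By (3), $\xi_2$ is bounded in $L^4$. If $\Delta_h=-2$, then $\xi_1=0$. Otherwise $\sum_aB_{aa}^2\le C$. In that case split each $z_a^2$ according to whether $|z_a|\le K$, and center both pieces. This writes $\xi_1$ as a variable of $L^4$ norm at most $CK^2$, plus a variable of second moment at most $C\sup E[z_a^4;|z_a|>K]$. The last bound tends to zero as $K\to\infty$, which proves uniform integrability.

Let $\delta(r)$ be the supremum of the Kolmogorov distance to $N(0,1)$ over all standardized sums of at least $r$ i.i.d. copies of any such $\xi$. Uniform integrability gives Lindeberg's condition along every sequence of choices of $\xi$. By Lindeberg's central limit theorem, $\delta(r)\to0$.

In Step 3, let $m\to\infty$ so slowly that $m\le n^{1/4}$ and $m\,\delta(\sqrt n)\to0$. Then (9) still holds, and the left side of (10) is at most $2m\,\delta(\sqrt n)\to0$. Step 4 is unchanged. ∎

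### 4.2 Some uniformity in the moments is necessary

Take $n_1=n_2=N=p^4$, $\Gamma_1=\operatorname{diag}(1,\dots,1,\sqrt2)$ and $\Gamma_2=I_p$. Let the $z_a$ be independent and symmetric, with $z_a^2-1$ equal to $a^4$ with probability $1/(1+a^8)$ and to $-a^{-4}$ otherwise. Each $z_a$ is bounded, $Ez_a^2=1$ and $Ez_a^4=2$. So all the hypotheses hold except the uniform bound $M$.

Here $\sigma^2\ge20/N$. With probability tending to one, all $2N$ observations have $z_p^2-1=-1/N$, and then $L=-2/N=o(\sigma)$. The estimates of Step 2 do not involve $M$. After undoing the normalization, they give $E(Q+R)^2=O(p^2/N^2)=o(\sigma^2)$. Hence $(T-\|D\|^2)/\sigma\to0$ in probability.

### 4.3 The test for an off-diagonal block

The same proof gives the other limit theorem of Li and Chen [1, Theorem 3], without their extra condition A4.

Split $X_i$ into subvectors $x_i,\tilde x_i$, and $\Gamma_h$ into the corresponding row blocks $\Lambda_h,\tilde\Lambda_h$. Put
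$$
P_h=\Lambda_h\Lambda_h',\qquad \tilde P_h=\tilde\Lambda_h\tilde\Lambda_h',\qquad \Omega_h=\Lambda_h\tilde\Lambda_h',\qquad \pi_{gh}=\langle P_g,P_h\rangle\langle\tilde P_g,\tilde P_h\rangle .
$$
Their statistic $S$ is defined like $T$, with
$$
U_{gh}=\tfrac14\operatorname{av}\big[(x_i-x_k)'(x_j-x_l)\,(\tilde x_i-\tilde x_k)'(\tilde x_j-\tilde x_l)\big].
$$
Now let $D=\Omega_1-\Omega_2$, and let $v_h$ act on a square matrix through its symmetric part. Their variance [1, (3.8)] is
$$
\omega^2=\sum_h\frac4{n_h}v_h(\Lambda_h'D\tilde\Lambda_h)+\sum_{g,h}\frac{2\{\pi_{gh}+\langle\Omega_g,\Omega_h\rangle^2\}}{n_gn_h}.
$$

**Theorem 3.** *Under (A1)–(A3), if $\omega>0$, then $(S-\|D\|^2)/\omega\xrightarrow{d}N(0,1)$.*

*Proof.* Center the data, and scale so that $\max_h\|P_h\|\|\tilde P_h\|=1$. Then $\omega\ge1/n$ and
$$
\|\Omega_h\|^2=\langle\Lambda_h'\Lambda_h,\tilde\Lambda_h'\tilde\Lambda_h\rangle\le\|P_h\|\|\tilde P_h\|\le1 .
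$$
Consequently one of $P_h,\tilde P_h$ has Frobenius norm at least $\|\Sigma_h\|/2$. Its operator norm is at most $\|\Sigma_h\|_{\rm op}$, so (A2) gives $\varepsilon^2:=\max_h\|P_h\|_{\rm op}\|\tilde P_h\|_{\rm op}\to0$.

Put $Y_i=x_i\tilde x_i'-\Omega_g$. The lemma applies to every $\langle A,Y_i\rangle$, and (4) holds with $\Lambda_g'A\tilde\Lambda_g$ in place of $\Gamma_g'A\Gamma_g$.

Let $u=\Lambda_g'x_j$ and $\tilde u=\tilde\Lambda_g'\tilde x_j$. Their covariance matrices $V=\Lambda_g'P_h\Lambda_g$ and $\tilde V=\tilde\Lambda_g'\tilde P_h\tilde\Lambda_g$ satisfy $\|V\|\|\tilde V\|\le\varepsilon^2$. By the lemma's variance formula, $\operatorname{Var}|u|^2$ and $\sum_aEu_a^4$ are at most $C\|V\|^2$, and likewise for $\tilde u$. Cauchy–Schwarz gives
$$
E|u|^2|\tilde u|^2=\pi_{gh}+O(\varepsilon^2),\qquad \sum_aEu_a^2\tilde u_a^2=O(\varepsilon^2).
$$
Also $u'\tilde u=\langle\Omega_g,\Omega_h\rangle+\langle\Omega_g,Y_j\rangle$. Conditioning on $X_j$ as in Step 1, we obtain in place of (6)
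$$
\begin{aligned}
E\langle Y_i,Y_j\rangle^2&=E\Big[|u|^2|\tilde u|^2+(u'\tilde u)^2+\Delta_g\sum_au_a^2\tilde u_a^2\Big]-E\langle Y_i,\Omega_h\rangle^2\\
&=\pi_{gh}+\langle\Omega_g,\Omega_h\rangle^2+O(\varepsilon^2).
\end{aligned}
$$
The three kernels in (8) become $x_i'\Omega_h\tilde x_k$, $x_i'Y_j\tilde x_k$ and $x_i'x_j\tilde x_k'\tilde x_l$. Their second moments are at most $\varepsilon^2$, $E|u|^2|\tilde u|^2\le C$ and $\pi_{gh}\le1$ respectively.

These are all the inputs to Steps 2–4. Those steps now apply with $\omega$ in place of $\sigma$ and rectangular matrices in place of symmetric ones. ∎
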